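\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\title[Log-concavity in $\CP^n$: symmetry and counterexamples]{Log-Concavity of First Dirichlet Eigenfunctions in $\CP^n$: Symmetry and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Lu's log-concavity conjecture in $\CP^n$ for every $n\ge2$. More generally, in real dimension at least three, the first Dirichlet eigenfunctions of all small convex domains are log-concave only if the sectional curvature is a nonnegative constant. For $U(k)\times U(n-k)$-invariant convex domains in $\CP^n$, we prove strict log-concavity in every dimension when the diameter is at most $\pi/4$, and we show that a diameter restriction is necessary for large $n$.
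\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a relatively compact connected domain in a Riemannian manifold $(M,g)$. We write $\lambda=\lambda_1(\Omega)$ for its first Dirichlet eigenvalue and $u>0$ for the eigenfunction:
\[
\Delta u=-\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\]
We call $u$ \emph{log-concave} if $\Hess\log u\le0$, and \emph{strictly log-concave} if $\Hess\log u<0$. A log-concave function is \emph{quasi-concave}, that is, it has convex superlevel sets: on each minimizing geodesic segment in $\Omega$, its minimum is attained at an endpoint.

For convex domains, log-concavity is due to Brascamp and Lieb~\cite{BL} in Euclidean space and to Lee and Wang~\cite{LW} on the sphere. It underlies the fundamental gap estimates of~\cite{SWYY,AC,SWW}. It fails in hyperbolic space~\cite{Shih,BCNSWW}; see also~\cite{KN} for the effect of negative curvature in general. In positive curvature, Khan, Nguyen, Tuerkoen, and Wei~\cite{KNTW} proved it on surfaces under a condition that holds for all sufficiently small convex domains.

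A conjecture of Zhiqin Lu, recorded in~\cite{DSW}, asserts log-concavity for every convex domain in $\CP^n$. We normalize the holomorphic sectional curvature to be $4$. Xia~\cite{Xia} proved the conjecture in $\CP^2$ when the principal curvatures of the boundary are at least $1$, and Cho~\cite{Cho} proved it in $\CP^n$ when they are at least $\sqrt{44/5}$. With no curvature bound beyond convexity, Hsu~\cite{Hsu} proved strict log-concavity for $U(1)\times U(n-1)$-invariant domains when $n=2,3,4$.

Our first result settles the conjecture in the negative.

\begin{theorem}\label{thm:main}
Let $(M,g)$ have real dimension at least three, and let $p$ be a point at which the sectional curvatures are not all equal. Then every neighborhood of $p$ contains a smooth geodesically convex domain with strictly convex boundary whose first Dirichlet eigenfunction is not quasi-concave.

In particular, Lu's conjecture is false in $\CP^n$ for every $n\ge2$, even for $U(n-1)$-invariant domains of arbitrarily small diameter.
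\end{theorem}

\begin{corollary}\label{cor:rigidity}
For a connected Riemannian manifold of dimension at least three, the following are equivalent.
\begin{enumerate}
\item Each point has a neighborhood in which every smooth geodesically convex domain with strictly convex boundary has a log-concave first Dirichlet eigenfunction.
\item The same holds with ``quasi-concave'' in place of ``log-concave''.
\item The sectional curvature is a nonnegative constant.
\end{enumerate}
\end{corollary}

By~\cite[Theorem~1.1]{KNTW}, both statements fail in dimension two. The closest rigidity result we know is that of Ishige, Takatsu, and Tokunaga~\cite{ITT}, who showed that the Dirichlet heat flow preserves a concavity property only on flat domains. It concerns arbitrary initial data and does not decide the question for eigenfunctions, as the sphere shows.

We next ask how much symmetry restores log-concavity. Write $n=k_1+\dots+k_\ell$ with $k_i\ge1$, and let $G=U(k_1)\times\dots\times U(k_\ell)$ act on $\CP^n$ by
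\[
(A_1,\dots,A_\ell)\cdot[Z_0:Z^{(1)}:\dots:Z^{(\ell)}]=[Z_0:A_1Z^{(1)}:\dots:A_\ell Z^{(\ell)}].
\]

\begin{theorem}\label{thm:sym}
\leavevmode
\begin{enumerate}
\item Let $\ell=2$, and let $\Omega\subset\CP^n$ be a $G$-invariant smooth domain with convex boundary. If $n\le4$, or if $n$ is arbitrary and $\diam\Omega\le\pi/4$, then its first Dirichlet eigenfunction is strictly log-concave.
\item There is $n_0$ such that, whenever $\ell=2$ and $n\ge n_0$, some $G$-invariant smooth domain with strictly convex boundary has a first Dirichlet eigenfunction that is not quasi-concave.
\item Whenever $\ell\ge3$, such domains exist and can have arbitrarily small diameter. This includes $G=\mathbb T^n$ for every $n\ge3$.
\end{enumerate}
\end{theorem}

Hsu's theorem is the case $k_1=1$, $n\le4$ of (1), and (2) shows that it does not extend unchanged to all dimensions. The bound $\pi/4$ is half the diameter of $\CP^n$. We do not claim that it is optimal, and we do not determine the least $n_0$. Thus the case $\ell=2$, $5\le n<n_0$, $\diam\Omega>\pi/4$ is left open.

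The paper is organized as follows. Section~\ref{sec:cones} collects three lemmas on nonsmooth domains. In Section~\ref{sec:general} we build a convex wedge along a geodesic, whose boundary is nearly ruled by Jacobi fields. If the Jacobi operator is not scalar, the opening of the wedge varies along the edge, and this produces a logarithmic term of the wrong sign in $\Hess u$. Theorem~\ref{thm:main} follows. In Section~\ref{sec:positive} we prove Theorem~\ref{thm:sym}(1). As in~\cite{KNTW,Hsu}, we deform the domain and exclude null contacts. The new ingredient is a weight that absorbs the terms growing with $n$. Section~\ref{sec:symmetric} contains the symmetric counterexamples.

\section{Exhaustions and Conical Boundary Points}\label{sec:cones}

All our counterexamples are first found on limits of smooth strictly convex domains. In this section we justify that reduction and describe solutions near a conical boundary point.

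\begin{lemma}[Exhaustion]\label{lem:exhaust}
Let $\Omega^1\subset\Omega^2\subset\cdots$ be domains whose union $\Omega$ is relatively compact and not dense. Then the $L^2$-normalized first eigenfunctions $u^j$ converge to $u$ in $C^\infty_{\rm loc}(\Omega)$. If $u$ is not quasi-concave, neither is $u^j$ for large $j$.
\end{lemma}

\begin{proof}
Every compactly supported test function is supported in some $\Omega^j$, so $\lambda_1(\Omega^j)\to\lambda_1(\Omega)$. Hence $u^j$ is a minimizing sequence for the Rayleigh quotient of $\Omega$. It converges to $u$ in $H^1$ because $\lambda_1(\Omega)$ is simple, and locally smoothly by interior estimates. A failure of quasi-concavity consists of strict inequalities among three values of $u$, so it persists.
\end{proof}

The \emph{exponent} of an open convex cone $\mathcal C\subsetneq\R^m$ is the number $\alpha>0$ with $\alpha(\alpha+m-2)=\lambda_1(\mathcal C\cap S^{m-1})$. It strictly decreases when the cone is enlarged.

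\begin{lemma}[Growth at a conical point]\label{lem:growth}
Let $q\in\partial\Omega$. Suppose that in smooth coordinates $x$, centered at $q$ and orthonormal at $q$, the domain coincides near $q$ with an open convex cone $\mathcal C$ of exponent $\alpha$. Then $\log u(x)/\log|x|\to\alpha$ as $x\to0$ with $x/|x|$ in a compact subset of $\mathcal C$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\alpha$ and put $\Lambda(a)=a(a+m-2)$. The spherical domain $\omega=\mathcal C\cap S^{m-1}$ is Lipschitz. Hence there are smooth domains $\omega_-\Subset\omega\Subset\omega_+$, with $\omega_-$ containing the given compact set, whose first eigenvalues satisfy
\[
\Lambda(\alpha-\varepsilon)<\Lambda_+<\Lambda_-<\Lambda(\alpha+\varepsilon).
\]
Let $\phi_\pm>0$ be their first eigenfunctions, and set
\[
B_+=|x|^{\alpha-\varepsilon}\phi_+,\qquad B_-=|x|^{\alpha+\varepsilon}(\phi_-+\theta\phi_-^2).
\]
For the Euclidean Laplacian, $\Delta B_+\le-c|x|^{\alpha-\varepsilon-2}$ on $\mathcal C$, and
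\[
|x|^{2-\alpha-\varepsilon}\Delta B_-=(\Lambda(\alpha+\varepsilon)-\Lambda_-)\phi_-+\theta(\Lambda(\alpha+\varepsilon)-2\Lambda_-)\phi_-^2+2\theta|\nabla\phi_-|^2.
\]
By the Hopf lemma, the right side is positive on $\overline{\omega_-}$ for small $\theta>0$. So near $q$ the functions $B_+$ and $B_-$ are a supersolution and a subsolution of $\Delta_g+\lambda$. This operator obeys the maximum principle on small domains. Therefore, near $q$, we have $u\le CB_+$ on $\mathcal C$ and $u\ge cB_-$ on the cone over $\omega_-$. Let $\varepsilon\to0$.
\end{proof}

We need a finer expansion for one cone. For $k\ge2$ and $z=(z_1,z')\in\R\times\R^{k-1}$, put
\begin{equation}\label{eq:cone}
r=|z|,\qquad h(z)=(k-1)z_1^2-|z'|^2,\qquad \Gamma=\{h>0,\ z_1>0\}.
\end{equation}
The polynomial $h$ is harmonic, so $\Gamma$ and $\R\times\Gamma$ have exponent $2$. We write $U=O_*(r^a)$ if, for small $r>0$, the function $U$ is smooth up to the boundary and $|\nabla^jU|\le C_jr^{a-j}$ for all $j\ge0$. The first eigenvalue of $\omega=\Gamma\cap S^{k-1}$ is $2k$, so we may fix $\eta\in(0,\frac12]$ with $(2+\eta)(k+\eta)<\lambda_2(\omega)$.

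\begin{lemma}[Resonance]\label{lem:resonance}
Suppose that $U=O_*(r^{3/2})$ on $\Gamma$, that $U=0$ on $\partial\Gamma$, and that $\Delta U=-b+O_*(r^\eta)$ for a constant $b$. Then
\[
U=c_kb\,h\log(1/r)+O_*(r^2),
\]
where $c_k>0$ depends only on $k$. If $b=0$, then $U=ah+O_*(r^{2+\eta})$ for a constant $a$.
\end{lemma}

\begin{proof}
Let $\phi=h|_\omega$, and write $U=A(r)\phi+U^\perp$ with $U^\perp(r,\cdot)\perp\phi$ in $L^2(\omega)$. With $c_k=\int\phi\big/\big((k+2)\int\phi^2\big)$, we have
\[
A''+\frac{k-1}rA'-\frac{2k}{r^2}A=-(k+2)c_kb+O(r^\eta).
\]
The operator on the left annihilates $r^2$ and $r^{-k}$, and sends $r^2\log r$ to $k+2$. Since $A$ is bounded, variation of constants gives $A=c_kb\,r^2\log(1/r)+ar^2+O(r^{2+\eta})$.

Put $e=\eta$ if $b=0$, and $e=0$ otherwise. Wherever it is positive, $N(r)=\|U^\perp(r,\cdot)\|_{L^2(\omega)}$ satisfies
\[
N''+\frac{k-1}rN'-\frac{\lambda_2(\omega)}{r^2}N\ge-Cr^e.
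\]
Since $(2+e)(k+e)<\lambda_2(\omega)$, the function $N-C'r^{2+e}$ has no positive interior maximum when $C'$ is large. It tends to $0$ as $r\to0$, and we may make it negative at a fixed small radius. Thus $N=O(r^{2+e})$. This proves both expansions in $L^2(\omega)$. Rescaled elliptic estimates up to the boundary, on dyadic annuli, give the pointwise bounds for all derivatives.
\end{proof}

\section{Counterexamples in Nonconstant Curvature}\label{sec:general}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:rigidity}. Logarithmic terms along an edge of variable opening are familiar in elliptic theory; see~\cite{CD}. We derive the one term we need directly.

Let $\dim M=k+1\ge3$, and write $R_X=R(\cdot,X)X$. There is a unit vector $X\in T_pM$ for which $R_X$ is not scalar on $X^\perp$. Otherwise any two planes sharing a line, and hence any two planes, would have the same curvature. Let $K_1\ge\dots\ge K_k$ be the eigenvalues of $R_X$ on $X^\perp$, with orthonormal eigenvectors $e_a$. Since $K_1>K_k$, we can fix $\delta>0$ such that
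\begin{equation}\label{eq:sigma}
\sigma:=(k-1)(K_1-\delta)-\sum_{a\ge2}K_a>0.
\end{equation}
Put $\widetilde K=\operatorname{diag}(K_1-\delta,K_2,\dots,K_k)$, so that $\tr(\widetilde KD^2h)=2\sigma$.

\subsection{A convex wedge}

Let $(t,y)$ be Fermi coordinates along $t\mapsto\exp_p(tX)$, defined by the parallel frame extending $(e_a)$. For a large constant $A$, define new coordinates $(t,z)$ near $p$ by
\begin{equation}\label{eq:z}
z=y+\tfrac12t^2\widetilde Ky-(|y|^2+At^4)e_1.
\end{equation}

\begin{proposition}[Convexity of the wedge]\label{prop:wedge}
If $A$ is large, every neighborhood of $p$ contains a domain $\Omega$ that coincides near $p$ with $\{z\in\Gamma\}$ and is an increasing union of smooth geodesically convex domains with strictly convex boundary.
\end{proposition}

\begin{proof}
In Fermi coordinates all Christoffel symbols are $O(|y|)$, and the $y_a$-component of $\nabla_{\partial_t}\partial_t$ is $K_ay_a+O(|y|^2+|t||y|)$. In the Fermi coordinate frame we therefore have
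\begin{equation}\label{eq:hessz}
\begin{aligned}
\Hess z_a(\partial_t,\partial_t)&=-(\delta y_1+12At^2)\delta_{a1}+O(|y|^2+t^2),\\
\Hess z_a(\partial_t,\partial_b)&=O(|y|+|t|),\\
\Hess z_a(\partial_b,\partial_c)&=-2\delta_{bc}\delta_{a1}+O(|y|).
\end{aligned}
\end{equation}
The implied constants are independent of $A$ on the region $At^2\le1$.

For $\zeta\in\R^{k-1}$ with $|\zeta|\le1$, put $T_\zeta=-\Hess z_1+\sum_{a\ge2}\zeta_a\Hess z_a$. Near $p$, the $y$-block of $T_\zeta$ is at least the identity, and its Schur complement is at least
\[
\delta y_1+12At^2-C(|y|^2+t^2).
\]
Fix $A$ with $12A\ge C$. At points near $p$ with $z\in\Gamma$, \eqref{eq:z} gives $0<z_1\le2y_1$ and $|y'|\le2|z'|$, so $0<|y|\le C'y_1$. Hence $T_\zeta>0$ at all such points sufficiently close to $p$.

The function $-\log h$ is convex on $\Gamma$ in the Euclidean sense, because $\sqrt h$ is concave there. Also $-dh=2(k-1)z_1(-dz_1+\zeta\cdot dz')$, where $\zeta=z'/((k-1)z_1)$ has length at most $1$. The chain rule gives
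\[
\Hess\bigl(-\log h(z)\bigr)\ge\frac{2(k-1)z_1}{h}\,T_\zeta>0.
\]

Take a sufficiently small strongly convex ball $B_\varepsilon(p)$. Let $\Omega$ be the component of $\{z\in\Gamma\}\cap B_\varepsilon(p)$ that contains the part of the wedge near $p$. Then
\[
\Psi=-\log h(z)-\log\bigl(\varepsilon^2-d(p,\cdot)^2\bigr)
\]
is smooth on $\Omega$, has positive definite Hessian, and tends to $+\infty$ at $\partial\Omega$. Consider the pairs of points of $\Omega$ whose minimizing segment lies in $\Omega$. They form a nonempty open subset of $\Omega\times\Omega$. This subset is also closed, because on such a segment $\Psi$ is bounded by its values at the endpoints. So $\Omega$ is geodesically convex, and the sets $\{\Psi<j\}$, $j>\min\Psi$, give the required exhaustion.
\end{proof}

\subsection{The eigenfunction near the edge}

Let $u$ be the first eigenfunction of this domain. From now on all derivatives are taken in the coordinates $(t,z)$, and $r=|z|$. Write $P=\Delta_g+\lambda$, and let $P^{(i)}$ be the operator obtained by differentiating its coefficients $i$ times in $t$. The coordinates are orthonormal at $p$. On the edge $z=0$ we have $y=O(t^4)$, so the coefficient of $\partial_{z_a}\partial_{z_b}$ in $P$ is
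\begin{equation}\label{eq:coeff}
g^{ab}(t,0)=\langle dz_a,dz_b\rangle=\delta_{ab}+t^2\widetilde K_{ab}+O(t^4).
\end{equation}

\begin{lemma}[Derivatives along the edge]\label{lem:edge}
For each $l\ge0$, we have $\partial_t^lu=O_*(r^{3/2})$ near $p$, where derivatives in both $t$ and $z$ are included.
\end{lemma}

\begin{proof}
Let $q=h+\theta r^2$ with $0<\theta<1/(8k^2)$. On $\Gamma$ we have $\theta r^2\le q\le kr^2$ and $|Dq|\ge r$. Thus
\[
\Delta_zq^{3/4}=\tfrac34q^{-1/4}\Bigl(2k\theta-\frac{|Dq|^2}{4q}\Bigr)\le-cr^{-1/2}.
\]
Let $Q_\rho=\{|t|<\rho,\ r<\rho,\ z\in\Gamma\}$. For small $\rho$ and $|t_0|\le\rho/2$, the function $B=q^{3/4}+(t-t_0)^2$ satisfies $PB\le-\frac c2r^{-1/2}$ in $Q_\rho$. It has a positive lower bound on the faces $|t|=\rho$ and $r=\rho$.

Suppose that $v$ is continuous on $\overline{Q_\rho}$, vanishes for $z\in\partial\Gamma$, and satisfies $Pv=O_*(r^{-1/2})$. The maximum principle gives $|v|\le CB$, uniformly in $t_0$. Taking $t=t_0$ yields $|v|\le Cr^{3/2}$ in $Q_{\rho/2}$. Rescaled Schauder estimates on balls of radius $r/2$ then give $v=O_*(r^{3/2})$ near $p$.

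This applies to $v=u$. Assume the lemma for all orders below $l$. Then $v=\partial_t^lu$ is $O(r^{1/2})$, and it vanishes on the smooth part of the boundary because $\partial_t$ is tangent to it. Moreover,
\begin{equation}\label{eq:diff}
P\partial_t^lu=-\sum_{i=1}^l\binom liP^{(i)}\partial_t^{l-i}u=O_*(r^{-1/2}).
\end{equation}
So the previous paragraph applies to $v$.
\end{proof}

\begin{proposition}[The logarithmic term]\label{prop:log}
Put $U_l(z)=\partial_t^lu(0,z)$. There is $a>0$ such that
\[
U_0=ah+O_*(r^{2+\eta}),\qquad U_1=O_*(r^2),\qquad U_2=4a\sigma c_k\,h\log(1/r)+O_*(r^2).
\]
\end{proposition}

\begin{proof}
Restrict \eqref{eq:diff} to $t=0$ for $l=0,1,2$. By Lemma~\ref{lem:edge}, every term with at most one $z$-derivative is $O_*(r^{1/2})$. In the terms with two $z$-derivatives, we may replace each coefficient by its value at $p$, with an error $O_*(r^{1/2})$. By \eqref{eq:coeff},
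\[
\Delta_zU_0=O_*(r^{1/2}),\qquad\Delta_zU_1=O_*(r^{1/2}),\qquad\Delta_zU_2=-2\tr(\widetilde KD^2U_0)+O_*(r^{1/2}).
\]
Lemma~\ref{lem:resonance} gives the expansions of $U_0$ and $U_1$. We have $a\ge0$ because $u>0$. If $a=0$, then $U_0(re_1)=O(r^{2+\eta})$, contrary to Lemma~\ref{lem:growth} for the cone $\R\times\Gamma$. So $a>0$. The third equation now reads $\Delta_zU_2=-4a\sigma+O_*(r^\eta)$, and Lemma~\ref{lem:resonance} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At the point $(t,z)=(0,re_1)$ we have $\partial_1U_0=2a(k-1)r+o(r)$. Hence the vector
\[
Y=\partial_t+s\,\partial_{z_1},\qquad s=-U_1/\partial_1U_0=O(r),
\]
satisfies $du(Y)=0$. By \eqref{eq:hessz}, $\nabla_{\partial_t}\partial_t$ vanishes at $p$ in the coordinates $(t,z)$ too. Extending $Y$ with constant coefficients, we get $\nabla_YY=O(r)$, while $du=O(r)$. Therefore
\begin{align*}
\Hess u(Y,Y)&=U_2+2s\,\partial_1U_1+s^2\partial_1^2U_0-du(\nabla_YY)\\
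&=4a\sigma c_k(k-1)\,r^2\log(1/r)+O(r^2).
\end{align*}
By \eqref{eq:sigma}, this is positive for small $r$. So $u$ has a strict local minimum along the geodesic tangent to $Y$, and is not quasi-concave. Proposition~\ref{prop:wedge} and Lemma~\ref{lem:exhaust} give the required smooth domain.

In $\CP^n$ we have $(K_1,\dots,K_k)=(4,1,\dots,1)$ and $e_1=JX$. The group $U(n-1)$ that fixes pointwise the complex line tangent to $X$ acts orthogonally on $y'$ and fixes $t$ and $y_1$. It therefore preserves $\Omega$ and $\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigidity}]
The implication (3)$\Rightarrow$(1) is~\cite{BL,LW}, and (1)$\Rightarrow$(2) is clear. If (2) holds, the curvature is constant by Theorem~\ref{thm:main} and Schur's lemma. It remains to find arbitrarily small counterexamples in $\mathbb H^m$. We recall the thin-neck mechanism of~\cite{Shih,BCNSWW}.

In the Klein model take $\{|x|<a,\ |y|<\varepsilon\}\subset\R\times\R^{m-1}$, with $a$ small and fixed, and let $\varepsilon\to0$. Up to factors $1+O(\varepsilon^2)$, the slices $x=\text{const}$ have metric $|dy|^2/(1-x^2)$, and the volume density depends only on $x$. Let $\Lambda$ be the first eigenvalue of the unit ball in $\R^{m-1}$, and normalize $\int u^2=1$. The Poincar\'e inequality on slices gives $\varepsilon^2\lambda\ge(1-o(1))\Lambda\int(1-x^2)u^2$. Product test functions supported near $x=a$ give $\limsup\varepsilon^2\lambda\le\Lambda(1-a^2)$. Hence $\int(a^2-x^2)u^2\to0$.

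On the other hand, $u$ is even in $x$. If it were quasi-concave, it would be nonincreasing in $|x|$, and a fixed fraction of $\int u^2$ would lie in $|x|<a/2$. So $u$ is not quasi-concave for small $\varepsilon$. Exhaust the cylinder by smooth strictly convex domains and apply Lemma~\ref{lem:exhaust}.
\end{proof}

\section{Exclusion of Null Contacts for Two Blocks}\label{sec:positive}

We now prove Theorem~\ref{thm:sym}(1). Hsu~\cite{Hsu} observed that, under toric symmetry, a null direction of $\Hess\log u\le0$ must be tangent to the torus orbit, where the Hessian depends only on the gradient. We express positivity in these directions as a scalar inequality and propagate it along an explicit deformation.

\subsection{$\mathbb T^n$-invariant functions}

We use the affine coordinates $z_j=Z_j/Z_0$, in which the distance from the origin is $\arctan|z|$. A smooth $\mathbb T^n$-invariant function $f$ can be viewed as a smooth function of $\mu_i=|Z_i|^2$, homogeneous of degree zero, or as a smooth function of $m_j=|z_j|^2$. Put $f_i=\partial f/\partial\mu_i$ and $a_j=\partial f/\partial m_j$. Unless stated otherwise, formulas are evaluated at $\sum\mu_i=1$. Every orbit contains a real point $[x]$, where $x_i=\sqrt{\mu_i}$ and $x\in S^n$. At this point define
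\[
Q[f](\xi)=2\sum_{i=0}^nf_i\xi_i^2\quad(\xi\in x^\perp=T_x\RP^n),\qquad
\Theta[f]=\Bigl(\sum_{j=1}^nm_ja_j\Bigr)\Bigl(\sum_{j=1}^n\frac{m_j}{a_j}\Bigr).
\]
The second quantity is used only when all $a_j$ are positive.

\begin{lemma}[The toric Hessian]\label{lem:toric}
Let $f$ be $\mathbb T^n$-invariant.
\begin{enumerate}
\item The splitting $T_x\RP^n\oplus JT_x\RP^n$ is orthogonal for $\Hess f$. The second summand lies in $\ker df$, and $\Hess f(J\xi,J\xi)=Q[f](\xi)$. If $-f$ is quasi-concave, then $Q[f]\ge0$.
\item If all $a_j>0$, then $Q[f]>0$ if and only if $\Theta[f]<1$. In particular, $Q[|z|^2]>0$ on $\{|z|<1\}$.
\item Let $1$ be a regular value of $f$. If $\{f<1\}$ has convex boundary, then $Q[f]\ge0$ on $\{f=1\}$. Conversely, the boundary is strictly convex if, along it, $Q[f]>0$ and $f|_{\R^n}$ has positive definite Euclidean Hessian.
\end{enumerate}
\end{lemma}

\begin{proof}
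Complex conjugation preserves $f$ and acts by $+1$ and $-1$ on the two summands. This gives the orthogonality and $df(J\xi)=0$. For unit $\xi$, along the geodesic $[x\cos s+i\xi\sin s]$ the vector $\mu$ is proportional to $(x_i^2+\xi_i^2\tan^2s)_i$. So $f$ is even in $s$, with second derivative $Q[f](\xi)$ at $s=0$. This proves (1).

We have $f_j=a_j/\mu_0$ for $j\ge1$, $f_0=-\sum m_ja_j/\mu_0$, and $\xi_0=-\sum|z_j|\xi_j$. Therefore
\begin{equation}\label{eq:Q}
\frac{\mu_0}2Q[f](\xi)=\sum_{j=1}^na_j\xi_j^2-\Bigl(\sum_{j=1}^nm_ja_j\Bigr)\Bigl(\sum_{j=1}^n|z_j|\xi_j\Bigr)^2,
\end{equation}
and (2) follows from the Cauchy--Schwarz inequality and its equality case. Finally, (3) follows from (1), because $\RP^n$ is totally geodesic and its geodesics are straight lines in the affine chart.
\end{proof}

We also need an eigenvalue bound. The distance $\varrho$ to a linear subspace $\CP^{n-l}$ satisfies $\Delta\varrho=(2l-1)\cot\varrho-(2n-2l+1)\tan\varrho$. Since $\int u^2\Delta\varrho\le2\int u|\nabla u|$, we obtain
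\begin{equation}\label{eq:lambda}
2\sqrt\lambda\ge(2l-1)\cot R-(2n-2l+1)\tan R\qquad\text{if }\Omega\subset\{\varrho<R\}.
\end{equation}

\subsection{The deformation}

For the rest of this section, $G=U(k_1)\times U(k_2)$.

\begin{lemma}[Deformation to a ball]\label{lem:deform}
Let $\Omega$ be a $G$-invariant smooth domain with convex boundary. After possibly exchanging $Z_0$ with a one-dimensional block, $\Omega$ is the unit ball of a norm $\|\cdot\|$ on $\mathbb C^n$ and lies in $\{|z|<1\}$. If $\diam\Omega\le\pi/4$, it lies in $\{|z|<\sqrt2-1\}$. For $\tau>0$, the domains
\[
\Omega_\tau=\{\|z\|^2+\tau|z|^2<1\}\subset\Omega_0=\Omega
\]
have strictly convex boundary, and $\sqrt\tau\,\Omega_\tau$ converges smoothly to the Euclidean unit ball as $\tau\to\infty$.
\end{lemma}

\begin{proof}
We use two standard consequences of a convex boundary and $\sec\ge1$; compare~\cite{Bishop} and~\cite[Section~1]{CG}. Any two points of $\Omega$ are joined by a geodesic in $\Omega$. Also, $d=d(\cdot,\partial\Omega)$ satisfies $(\sin d)''\le-\sin d$ along unit speed geodesics in $\Omega$, in the barrier sense.

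It follows that $\Omega$ contains no closed geodesic and that $\sin d$ has a unique maximum point. This point is fixed by $G$, so after the stated exchange it is $z=0$. The sphere $|z|=1$ is a union of closed geodesics $\theta\mapsto e^{i\theta}z$. Hence $\Omega\subset\{|z|<1\}$. Since $d(z,-z)=2\arctan|z|$ there, the diameter bound gives $|z|<\tan(\pi/8)=\sqrt2-1$.

Two real points of $\Omega$ are at distance less than $\pi/2$, so any geodesic joining them lies in $\RP^n$. Thus $\Omega\cap\R^n$ is Euclidean convex. It is also invariant under sign changes. By torus invariance, $\Omega$ is the unit ball of a norm, which is smooth away from $0$.

For $f=\|z\|^2$, the $a_j$ are homogeneous of degree zero and $\sum m_ja_j=f$. So the right side of \eqref{eq:Q} does not decrease when $z$ moves radially inward. By Lemma~\ref{lem:toric}(3), $Q[f]\ge0$ on $\partial\Omega$, hence on $\overline\Omega\setminus\{0\}$. Lemma~\ref{lem:toric}(2) and (3), applied to $f+\tau|z|^2$, now give strict convexity. The last assertion is immediate.
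\end{proof}

\subsection{The weighted contact calculation}

From now on $\mu_0,\mu_1,\mu_2$ denote $|Z_0|^2,|Z^{(1)}|^2,|Z^{(2)}|^2$, and $m_j=\mu_j/\mu_0$. For a $G$-invariant function, the sums defining $\Theta$ may be taken over the two blocks. Put $k_0=1$, $\partial_i=\partial/\partial\mu_i$, and $s=\sum\mu_i$. Lifting to $\mathbb C^{n+1}$ shows that, at $s=1$,
\begin{equation}\label{eq:D}
\Delta=4D,\qquad D=\sum_{i=0}^2(\mu_i\partial_i^2+k_i\partial_i).
\end{equation}
Define
\[
\gamma=\tfrac59\max\{n-4,0\},\qquad w=e^{-\gamma\mu_0/s}u,\qquad b_i=-\partial_iw,\qquad\beta=-b_0.
\]
By homogeneity, $\beta=m_1b_1+m_2b_2$. Hence $\Theta[-w]=\beta(m_1/b_1+m_2/b_2)$.

\begin{proposition}[Exclusion of contacts]\label{prop:contact}
Let $\Omega\subset\{|z|<1\}$ be a $G$-invariant domain. If $n\ge5$, assume that $\Omega\subset\{|z|<\sqrt2-1\}$.
\begin{enumerate}
\item If $b_1,b_2\ge0$ in $\Omega$, then $b_1,b_2>0$ in $\Omega$.
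\item If in addition $\Theta[-w]\le1$ in $\Omega$, then $\Theta[-w]<1$ in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} Put $\kappa=2\gamma\mu_0/s$ and $L=D+\kappa\partial_0$. The eigenfunction equation becomes
\begin{equation}\label{eq:w}
Lw+s^{-1}V(\mu_0/s)\,w=0,\qquad V(y)=\tfrac\lambda4+\gamma\bigl(1-(n+1)y\bigr)+\gamma^2y(1-y).
\end{equation}
We claim that
\begin{equation}\label{eq:V}
V>0\quad\text{and}\quad V+yV'>0\qquad\text{on }[0,1].
\end{equation}
This is clear for $n\le4$. For $n\ge5$, both quantities are at least
\[
\tfrac\lambda4-(2n+1)\gamma-\gamma^2\ge\tfrac\lambda4-\tfrac{115}{81}(n-1)^2.
\]
By \eqref{eq:lambda} with $l=n$ and $R=\pi/8$, we have $\lambda\ge(3+2\sqrt2)(n-1)^2$. Since $3+2\sqrt2>460/81$, the claim follows.

Differentiating \eqref{eq:w} and setting $s=1$ gives
\begin{equation}\label{eq:b}
Lb_i+\partial_ib_i+Vb_i=-Vw+(\delta_{0i}-\mu_0)(2\gamma\beta+V'w).
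\end{equation}
For $i=1,2$, the right side equals $-(V+\mu_0V')w-\kappa\beta$, which is negative. At a zero minimum of $b_i$ the left side is nonnegative. This remains true where some $\mu_j$ vanishes, since there $\mu_j\partial_j^2b_i=0$ and $\partial_jb_i\ge0$. This proves (1).

\emph{Step 2: the contact point.} Set
\[
F=\sum_{i=0}^2\frac{\mu_i}{b_i}=\frac{\mu_0}\beta\bigl(\Theta[-w]-1\bigr)\le0,\qquad q=\sum_{i=0}^2\frac{\mu_i}{b_i^2},\qquad t=m_1+m_2=|z|^2.
\]
Suppose that $F=0$ at some point. If $m_1m_2=0$ or $b_1=b_2$, then $\Theta[-w]=t^2<1$. So all $\mu_i$ are positive, and we may relabel the two blocks so that $b_1<b_2$. At this interior maximum, $dF=0$ and $LF\le0$. We will show that $LF>0$.

We have $\beta=m_1b_1+m_2b_2$, $\beta^{-1}=m_1/b_1+m_2/b_2$, and $\mu_0=1/(1+t)$. These identities and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:order}
b_1\le t\beta<\beta<b_2,\qquad\beta^2q\ge\mu_0\Bigl(1+\frac1t\Bigr)=\frac1t.
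\end{equation}

Let $x=(\sqrt{\mu_i})\in\R^3$ and $B=\operatorname{diag}(b_0,b_1,b_2)$, and let $M$ be the symmetric matrix $(x_ix_j\partial_jb_i)$. Put $\tilde k_0=1+\kappa$ and $\tilde k_i=k_i$ for $i=1,2$. The product rule gives
\[
LF=\sum_i\Bigl(\frac{\tilde k_i}{b_i}-\frac{\mu_i(2\partial_ib_i+Lb_i)}{b_i^2}\Bigr)+2\tr(B^{-3}M^2).
\]
Substitute \eqref{eq:b}, use $F=0$, and write $M=B+N$. With $E=\kappa\beta+\mu_0V'w$, we obtain
\begin{equation}\label{eq:LF}
LF=\sum_i\frac{\tilde k_i+1}{b_i}+3\tr(B^{-2}N)+2\tr(B^{-3}N^2)+Vwq+(q-\beta^{-2})E.
\end{equation}

\emph{Step 3: the two traces.} Put $p=Bx$ and $\zeta=B^{-2}x$. Homogeneity of $w$ gives $p\cdot x=0$, and $F=0$ gives $p\cdot\zeta=0$. Since $x$ and $\zeta$ are independent, they span $p^\perp$. Homogeneity of $b_i$, the condition $dF=0$, and \eqref{eq:w} give, respectively,
\begin{equation}\label{eq:N}
Nx=-2p,\qquad N\zeta=0,\qquad\tr N=Vw-\sum_i(\tilde k_i+1)b_i.
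\end{equation}
Thus $N$ vanishes as a bilinear form on $p^\perp$, and
\[
N=p\otimes\nu+\nu\otimes p\qquad\text{with}\quad\nu\cdot x=-2,\quad\nu\cdot\zeta=0.
\]

Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $b_0,b_1,b_2$. The Cayley--Hamilton identity, applied to $\zeta$, reads
\begin{equation}\label{eq:CH}
p-\sigma_1x+\sigma_2B^{-1}x-\sigma_3\zeta=0.
\end{equation}
Pairing it with $p$ and with $B^2x$ gives
\begin{align*}
S&:=|p|^2=-\sigma_2=b_2(\beta-b_1)+\beta b_1,\\
T&:=x\cdot B^3x=\sigma_1S+\sigma_3=(\beta-b_1)(b_2-\beta)(b_1+b_2)>0.
\end{align*}
Pairing \eqref{eq:CH} with $\nu$ gives
\[
\tr(B^{-2}N)=2\nu\cdot B^{-1}x=(\tr N+4\sigma_1)/S.
\]
The vector $\nu+2B^3x/T$ is orthogonal to $x$ and $\zeta$, so it is a multiple of $p$. Since $B^{-3}p=\zeta$ is orthogonal to $p$ and $\nu$, we get
\[
\tr(B^{-3}N^2)=S\,\nu\cdot B^{-3}\nu=4S/T.
\]
Inserting these values and \eqref{eq:N} into \eqref{eq:LF} yields
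\begin{equation}\label{eq:exact}
LF=\sum_i(\tilde k_i-1)\Bigl(\frac1{b_i}-\frac{3b_i}S\Bigr)+\Bigl[\frac{2S}{\beta b_1b_2}+\frac{6\sigma_1}S+\frac{8S}T\Bigr]+Vw\Bigl(q+\frac3S\Bigr)+(q-\beta^{-2})E.
\end{equation}
For $G=U(1)\times U(n-1)$ and $\gamma=0$, this is equivalent to the formula in~\cite{Hsu} for the Laplacian of the largest eigenvalue of $\Hess\log u$.

\emph{Step 4: the sign.} By \eqref{eq:order}, $0<\sigma_1<b_2$ and $\sigma_3<0$. So $T<b_2S$, that is, $8S/T>8/b_2$. Also
\[
\frac{6\sigma_1}S=\frac{6b_2}S-\frac{6(\beta-b_1)}S>\frac{6b_2}S-\frac6{b_2}.
\]
Hence the square bracket in \eqref{eq:exact} exceeds $6b_2/S$. In the first sum, the terms $i=1,2$ contribute at least $-3(n-2)b_2/S$, and the term $i=0$ at least $-\kappa/\beta$. The terms containing $w$ contribute at least
\[
w\bigl(V\beta^{-2}+(V+\mu_0V')(q-\beta^{-2})\bigr),
\]
which is positive by \eqref{eq:V} and \eqref{eq:order}. Therefore
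\[
LF>-3(n-4)\frac{b_2}S+\frac\kappa\beta(\beta^2q-2).
\]
For $n\le4$ we have $\kappa=0$, so $LF>0$. For $n\ge5$, use $S>b_2(\beta-b_1)\ge(1-t)\beta b_2$ and \eqref{eq:order} to get
\[
\beta\,LF>-\frac{3(n-4)}{1-t}+\frac{2\gamma(1-2t)}{t(1+t)}=\frac{(n-4)(10-57t-7t^2)}{9t(1-t^2)}.
\]
Here $t<3-2\sqrt2$, so $10-57t-7t^2>198\sqrt2-280>0$. In both cases $LF>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}(1)]
Let $u_\tau$ be the first eigenfunction of the domain $\Omega_\tau$ of Lemma~\ref{lem:deform}, and let $w_\tau$ be the corresponding weighted function. They depend continuously on $\tau>0$ in $C^\infty$ up to the boundary. By Lemma~\ref{lem:exhaust}, they converge locally smoothly as $\tau\to0$. Consider the condition
\begin{equation}\label{eq:star}
b_1,b_2>0\qquad\text{and}\qquad\Theta[-w_\tau]<1.
\end{equation}

For $\tau>0$ it holds on $\partial\Omega_\tau$. Indeed, by the Hopf lemma, $w_\tau$ is a smooth positive multiple of $1-\|z\|^2-\tau|z|^2$ near the boundary, so \eqref{eq:star} follows from strict convexity and \eqref{eq:Q}. Next, the $b_j$ depend continuously on $w_\tau\in C^2$, since a smooth even function $\psi$ satisfies $\psi'(y)/y=\int_0^1\psi''(\theta y)\,d\theta$. So the set of $\tau>0$ for which \eqref{eq:star} holds on all of $\overline{\Omega_\tau}$ is open. It contains all large $\tau$. To see this, note that after rescaling, $w_\tau$ converges to the radial eigenfunction $\psi$ of the Euclidean ball, and $-\psi'(y)/y>0$ on $[0,1]$. Thus $b_1,b_2$ are positive with bounded ratios, and $\Theta[-w_\tau]=O(|z|^4)\to0$.

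Let $\tau_0\ge0$ be the least number such that \eqref{eq:star} holds on $\overline{\Omega_\tau}$ for all $\tau>\tau_0$. Passing to the limit and applying both parts of Proposition~\ref{prop:contact}, we see that it holds in $\Omega_{\tau_0}$. If $\tau_0>0$, it holds on the boundary too, contradicting openness. So \eqref{eq:star} holds in $\Omega_\tau$ for every $\tau\ge0$. Put $f_\tau=-\log u_\tau$. Since $-\mu_0/s$ is an increasing function of $|z|^2$, Lemma~\ref{lem:toric}(2) gives
\begin{equation}\label{eq:vertical}
Q[f_\tau]=\gamma\,Q[-\mu_0/s]+w_\tau^{-1}Q[-w_\tau]>0.
\end{equation}

We finish with the continuity argument of~\cite{SWYY,KNTW,Hsu}. The tensor $H=\Hess f_\tau$ is positive definite near $\partial\Omega_\tau$, locally uniformly in $\tau>0$, by~\cite[Lemma~3.4]{SWW}. It is positive definite everywhere for large $\tau$, by convergence to the Euclidean ball. If $\Hess f_0$ is not positive definite everywhere, there is therefore $\tau\ge0$ for which $H\ge0$ in $\Omega_\tau$ and $H$ has a unit null vector $X$ at an interior point. We may take this point to be real.

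Write $f=f_\tau$. Differentiate $\Delta f=|\nabla f|^2+\lambda$ twice, as in~\cite[proof of Theorem~2.1]{KNTW}, using $\nabla R=0$ and $R_X=I-X\otimes X+3JX\otimes JX$. At the null contact this gives
\[
0\le\tfrac12(\Delta H)(X,X)=\tr\bigl((df\otimes df-H)R_X\bigr)=-\lambda-df(X)^2-3H(JX,JX)+3\,df(JX)^2.
\]
By \eqref{eq:vertical} and Lemma~\ref{lem:toric}(1), $X$ is tangent to $\RP^n$, so $df(JX)=0$. The right side is then negative, a contradiction.
\end{proof}

\section{Counterexamples under Symmetry}\label{sec:symmetric}

Parts (2) and (3) of Theorem~\ref{thm:sym} come from one family of domains. Write $z=(z^{(1)},z^{(2)},z^{(3)})$, where the third block may be absent. For $c_1,c_2>0$ with $c_1+c_2=1$, and for $0<R\le1$, put
\begin{equation}\label{eq:quartic}
\rho=\frac{|z^{(1)}|^4}{c_1}+\frac{(|z^{(2)}|+|z^{(3)}|)^4}{c_2},\qquad\Omega=\{\rho<1,\ |z|<R\}.
\end{equation}

\begin{lemma}[Convexity of the quartic domains]\label{lem:quartic}
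The domain $\Omega$ is an increasing union of $G$-invariant smooth domains with strictly convex boundary.
\end{lemma}

\begin{proof}
Define $\rho_j$ by replacing $|z^{(i)}|$ with $Y_i=(|z^{(i)}|^2+1/j)^{1/2}$; take $Y_3=0$ if the third block is absent. Then $\rho_j$ has positive definite Euclidean Hessian. Its derivatives with respect to $|z^{(i)}|^2$ are $a_1=2Y_1^2/c_1$ and, for each remaining block, $a_i=2(Y_2+Y_3)^3/(c_2Y_i)$. Therefore
\[
\Theta[\rho_j]<\Bigl(\sum Y_i^2a_i\Bigr)\Bigl(\sum\frac{Y_i^2}{a_i}\Bigr)=\rho_j\Bigl(c_1+c_2\frac{Y_2^3+Y_3^3}{(Y_2+Y_3)^3}\Bigr)\le\rho_j.
\]
By Lemma~\ref{lem:toric} and the linearity of $Q$, the domains $\{\rho_j+(|z|/R)^{2j}<1\}$ have strictly convex boundary for large $j$. They increase to $\Omega$.
\end{proof}

Let $u$ be the first eigenfunction of $\Omega$, and put $f=-\log u$. By Lemmas~\ref{lem:exhaust}, \ref{lem:toric}(1), and~\ref{lem:quartic}, it suffices in each case to derive a contradiction from
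\begin{equation}\label{eq:assume}
Q[f]\ge0\quad\text{in }\Omega.
\end{equation}

\subsection{Two blocks in high dimension}

\begin{proof}[Proof of Theorem~\ref{thm:sym}(2)]
We may assume $k_2\ge n/2$. Take $c_1=80/81$, $c_2=1/81$, and $R=1$, with no third block. The distance $\varrho$ to $\{Z^{(2)}=0\}$ satisfies $\tan\varrho\le|z^{(2)}|<1/3$ in $\Omega$. So \eqref{eq:lambda} with $l=k_2$ gives
\begin{equation}\label{eq:large}
\sqrt\lambda\ge\frac{4n-5}3\ge\frac{5n}4\qquad\text{for }n\ge20.
\end{equation}

Regard $f$ as a function of $x=(\sqrt{\mu_0},\sqrt{\mu_1},\sqrt{\mu_2})\in S^2$. Its domain does not depend on $k_1,k_2$. The point $x_*$ with $\mu=\frac12(1,c_1,c_2)$ lies on the boundary of this domain. At each point of the domain, homogeneity and \eqref{eq:assume} give
\begin{equation}\label{eq:conecond}
\sum\mu_if_i=0,\qquad\sum f_i\xi_i^2\ge0\quad\text{for all }\xi\in x^\perp,
\end{equation}
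and we have $|\nabla f|^2=4\sum\mu_if_i^2$.

Consider any triple $(f_0,f_1,f_2)$ satisfying \eqref{eq:conecond} at $x_*$. The vector $\xi=(-x_0,x_1,x_2)$ lies in $x_*^\perp$ and is a zero of the nonnegative form. So $(f_i\xi_i)_i$ is proportional to $x_*$. This means $-f_0=f_1=f_2$, and hence $f_i^2=\sum_j\mu_jf_j^2$ for each $i$. The conditions \eqref{eq:conecond} are closed and homogeneous. By compactness, there is a neighborhood of $x_*$, independent of $k_1,k_2$, in which they imply
\[
2|f_i|\le\tfrac98|\nabla f|\qquad(i=0,1,2).
\]
Fix a closed disc $\mathcal D\subset S^2$ inside this neighborhood and inside the domain of $f$, on which all $x_i$ are positive.

By \eqref{eq:D}, $\Delta f=\Delta_{S^2}f+2\sum(2k_i-1)f_i$, and $\sum_{i=0}^2(2k_i-1)=2n-1$. Using \eqref{eq:large}, we obtain on $\mathcal D$
\[
\Delta_{S^2}f\ge|\nabla f|^2+\lambda-\tfrac{9n}4|\nabla f|\ge|\nabla f|^2+\lambda-\tfrac95\sqrt\lambda\,|\nabla f|\ge\tfrac1{10}\bigl(|\nabla f|^2+\lambda\bigr).
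\]
So the positive function $\psi=e^{-f/10}$ satisfies $-\Delta_{S^2}\psi\ge\lambda\psi/100$ on $\mathcal D$. Integrating against the first eigenfunction of $\mathcal D$ gives $\lambda\le100\,\lambda_1(\mathcal D)$. This contradicts \eqref{eq:large} as soon as $n>8\sqrt{\lambda_1(\mathcal D)}$.
\end{proof}

\subsection{Three or more blocks}

Here \eqref{eq:assume} forces $u$ to decrease along curves that follow an edge of $\Omega$, while the opening of the edge increases.

\begin{proof}[Proof of Theorem~\ref{thm:sym}(3)]
Merging blocks enlarges $G$, so we may assume $\ell=3$. Take $R$ as small as desired and $c_2=(R/2)^4$. We work at points with $z^{(3)}=0$ and $y_j=|z^{(j)}|>0$ for $j=1,2$, and we put $v_j=y_j^4$.

Let $(C_0,C_1,C_2)=(-1,c_1,c_2)$ and $v_0=1$. Consider the path with unnormalized homogeneous coordinates $\mu_i(t)=(v_i+tC_i^2)^{1/2}$. It satisfies $\mu_i'=\xi_i^2/2$, where $\xi_i=C_i/\sqrt{\mu_i}$, and $\sum\sqrt{\mu_i}\,\xi_i=0$. So the derivative of $f$ along the path is a positive multiple of $Q[f](\xi)$. By \eqref{eq:assume}, $u$ is nonincreasing along the path. In affine terms the path is given by
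\begin{equation}\label{eq:path}
v_j(t)=\frac{v_j+tc_j^2}{1+t},\qquad1-\rho(t)=\frac{1-\rho(0)}{1+t}.
\end{equation}

Let $\mathcal E=\{z^{(3)}=0,\ \rho=1,\ y_1y_2>0,\ |z|<R\}\subset\partial\Omega$. Near $q\in\mathcal E$, the domain is $\{|z^{(3)}|<W\}$, where
\[
W=\bigl(c_2(1-y_1^4/c_1)\bigr)^{1/4}-y_2.
\]
Take $W$ and $z^{(3)}$ as part of a coordinate system. After a linear change making the coordinates orthonormal at $q$, the domain becomes the convex cone
\[
\R^{2n-2k_3-1}\times\{(s,\zeta)\in\R\times\mathbb C^{k_3}:|\zeta|<\chi s\}.
\]
The inverse metric of $\RP^n$ in affine coordinates is $(1+|y|^2)(\delta_{ij}+y_iy_j)$. Hence, with $l_j=y_j^3/c_j$,
\[
\chi^2=|DW|^2+(y\cdot DW)^2=1+\frac{1+l_1^2}{l_2^2}.
\]

Choose $q_0\in\mathcal E$ with $y_1$ so small that $v_1<c_1^2$. This is possible because $y_2\to R/2$ as $y_1\to0$. Following \eqref{eq:path} for a short time $t_1$ leads to a point $q_1\in\mathcal E$ with larger $y_1$ and smaller $y_2$. Thus $\chi(q_1)>\chi(q_0)$, and the exponents of the two cones satisfy $\alpha_1<\alpha_0$.

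Let $p_0=(1-\varepsilon)q_0$, and let $p_1$ be its image under \eqref{eq:path} at time $t_1$. For small $\varepsilon$ the path between them lies in $\Omega$, so $u(p_0)\ge u(p_1)$. Each $p_i$ has $z^{(3)}=0$, and both $d(p_i,q_i)$ and $W(p_i)$ are comparable to $\varepsilon$. Lemma~\ref{lem:growth} gives $u(p_i)=\varepsilon^{\alpha_i+o(1)}$. Since $\alpha_1<\alpha_0$, we get $u(p_1)>u(p_0)$ for small $\varepsilon$, a contradiction.
\end{proof}

\end{document}
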